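\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{The $1/T$ Barrier for Uncoupled Learning in General Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that no burn-in, discounting or other weighting of the rounds lets uncoupled learning approach coarse correlated equilibrium faster than $1/T$, until $T$ is very large. Players observe only their own utility vectors. For any weights fixed in advance, the worst-case error in binary-action games with $n\ge C\log^5T$ players is $\Omega(\min\{1/\sqrt T,\sqrt{n/\log T}/T\})$, within a factor $\sqrt{\log T}$ of the known upper bounds. Even weights chosen in hindsight, with full knowledge of the game, leave error $T^{-O(1)}$ for all $T\le 2^{c\sqrt n}$. Conversely, $2^{O(\sqrt{n\log n})}$ rounds suffice for error $2^{-n}$. That accuracy therefore takes $2^{\tilde\Theta(\sqrt n)}$ rounds of uncoupled play, against $O(n^2)$ rounds for a planner who pools the same feedback. The lower bounds are unconditional and allow randomization, exact feedback and unlimited computation.
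\end{abstract}

\tableofcontents

\section{Introduction}

No-regret learning offers a decentralized route to equilibrium. Each player reacts to its own payoffs, and the average of play approaches the set of coarse correlated equilibria (CCE) at a rate equal to the largest regret divided by the number of rounds $T$~\cite{CL06}. A decade of work has reduced the regret of self-play in general games from $\sqrt T$ to $T^{1/4}$~\cite{SALS15}, to $\log^4T$~\cite{DFG21}, to $\log T$~\cite{F22,SPF25}, and recently to a constant~\cite{LFO26,ALM26,SP26}. The rate of convergence now stands at $O(1/T)$.

This settles how regret depends on $T$, because the first round can already cost a constant. It does not settle how fast learners can reach equilibrium. Early mistakes can be left out of the average, and practical solvers do give later rounds more weight~\cite{BS19} or choose the weights adaptively~\cite{ZLB22}. There is also a great deal of room for improvement. A central planner who evaluates expected utilities finds an $\epsilon$-approximate correlated equilibrium with a number of evaluations proportional to $\log(1/\epsilon)$~\cite{PR08,JL15}. So neither computational complexity nor query complexity rules out convergence that is exponentially fast in $T$.

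Is $1/T$ a limit of uncoupled learning, or only of the uniform average? We show that it is a limit of uncoupled learning. The cause is \emph{one-way influence}: a player cannot find out what its behavior does to players who have no effect on it.

\subsection{Overview of the Main Result and Techniques}

We use the feedback model of Soleymani, Piliouras and Farina~\cite{SPF25} and the other works above, in which each player sees its own expected-utility vector after each round. We place no other restriction on the learners. All our lower bounds use two actions per player. Table~\ref{tab} summarizes the results.

The main result concerns weights fixed in advance. If $n\ge C\log^5T$, then for all dynamics and all weights there is a game in which the weighted play has error
\[
\Omega\Bigl(\min\Bigl\{\frac1{\sqrt T},\frac{\sqrt{n/\log T}}{T}\Bigr\}\Bigr).
\]
Hedge and the algorithm of~\cite{SP26} attain this up to a factor $\sqrt{\log T}$ with uniform weights. The theorem also shows that regret does not fade with experience. Some player has regret $\Omega(1)$ on any prescribed window, even after $2^{\Omega(n^{1/5})}$ rounds of free practice.

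We then let an observer who knows the game choose the best weights after play has ended. The error is still at least $T^{-C}$, for every $T\le2^{c\sqrt n}$. This range is almost the largest possible, since we give an uncoupled protocol with error $2^{-n}$ after $2^{O(\sqrt{n\log n})}$ rounds. If the influence graph is strongly connected, the protocol converges exponentially fast, at a rate inverse polynomial in the numbers of players and actions.

\begin{table}[t]
\centering\small
\begin{tabular}{@{}llll@{}}
\textbf{Result}&\textbf{Weights}&\textbf{Error}&\textbf{Range}\\
\toprule
\cite{SPF25}&uniform&$O(n\log T/T)$&all $T$\\
\cite{SP26}&uniform&$O(\sqrt n/T)$&all $T$\\
\midrule
Theorem~\ref{thm:fixed}&any fixed&$\Omega(\min\{1/\sqrt T,\sqrt{n/\log T}/T\})$&$T\le2^{cn^{1/5}}$\\
Theorem~\ref{thm:long}$^\dagger$&any fixed&$\Omega(T^{-1-\delta})$&$T\le2^{c_\delta\sqrt n}$\\
Theorem~\ref{thm:hind}&best in hindsight&at least $T^{-C}$&$T\le2^{c\sqrt n}$\\
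\midrule
Theorem~\ref{thm:upper}&fixed&at most $2^{-n}$&$T\ge2^{C\sqrt{n\log n}}$\\
Theorem~\ref{thm:upper}$^\ddagger$&fixed&$O(\exp(-T/\mathrm{poly}(n)))$&all $T$\\
\bottomrule
\end{tabular}
\caption{Error of uncoupled dynamics after $T$ rounds in $n$-player binary-action games. $\dagger$~For guarantees that hold with probability one. $\ddagger$~For strongly connected influence graphs.}
\label{tab}
\end{table}

\paragraph{Technical Contributions.}
First, we introduce \emph{cascade games}, chains of layers in which each layer influences only later ones (Section~\ref{sec:cascade}). A layer faces a fixed-point problem that it cannot solve, so it can keep its regret low only by varying its play. The variation lets the next layer tell rounds apart and be active in fewer of them. After $O(\log T)$ layers, too few rounds are left to average over.

Secondly, we show that the fixed-point problem stays hard under \emph{exact} feedback, although one real number can carry unlimited information. We add small Gaussian noise to the payoff tables and simulate exact evaluations by short messages. A communication lower bound for Nash equilibrium~\cite{BR17} then applies.

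Thirdly, we design the layers so that the same players face $B$ copies of the problem and cannot offset errors in one copy by gains in another. The errors add up in Euclidean norm, which gives the dependence on $\sqrt n$.

Lastly, we analyze the cascade as a random branching program that is run on the rounds of play. A second-moment argument handles arbitrary weights without losing any logarithmic factor against $1/T$ (Section~\ref{sec:analysis}).

\subsection{Prior Work on Convergence Rates in General Games}

For $d$ actions per player, optimistic learning gives regret of order $T^{1/4}$~\cite{SALS15}, and Optimistic Hedge gives $O(n\log d\log^4T)$~\cite{DFG21}. Lifting gives $O(nd\log T)$~\cite{F22} and cautious optimism gives $O(n\log^2d\log T)$~\cite{SPF25}. The horizon was removed in~\cite{LFO26,ALM26,SP26}, with the bound $O(\sqrt n\log d)$ in~\cite{SP26}.

On the other side, Daskalakis, Deckelbaum and Kim~\cite{DDK11} show that the uniform average cannot beat $1/T$ in zero-sum games. Tsuchiya~\cite{T26} improves this to $\Omega(\log d/T)$ for deterministic dynamics, by forcing regret during the first $O(\log d)$ rounds. These bounds do not cover averages that omit the opening rounds.

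\subsection{Additional Related Work}

Lower bounds for matrix--vector queries do apply to every weighting, but they lie below $1/T$: zero-sum games admit the centralized rate $\tilde O(T^{-3/2})$~\cite{KOS26}. Hart and Nisan~\cite{HN18} and Babichenko and Barman~\cite{BB15} prove lower bounds for correlated equilibrium under \emph{pure-action} queries, which expected utilities circumvent. Hardness of Nash equilibrium has been used before to bound the speed of no-regret learning, through the complexity of sparse equilibria~\cite{FGK23,AKS25}. Such arguments also bind a planner, so they stop applying once $T$ exceeds a polynomial in the numbers of players and actions. Ours continues far past that point.

\paragraph{On the meaning of uncoupled.}
Hart and Mas-Colell~\cite{HM03} let uncoupled players observe everyone's actions. Actions then form a public channel, over which the planner's algorithm can be run~\cite{HM10}. Our lower bounds do not hold in that model. They concern the model of the fast-rates literature, and show that the two models differ exponentially.

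\section{Preliminaries}

We write $[d]=\{1,\dots,d\}$ and $\Delta^d$ for the probability simplex on $[d]$. Rounds appear as superscripts. Logarithms are natural, and $c,C$ denote positive absolute constants.

\paragraph{General-sum Games.}
Each of $n$ players has $d\ge2$ actions and a utility $U_i:[d]^n\to[-1,1]$, extended multilinearly to mixed profiles $x=(x_1,\dots,x_n)$. We identify $x$ with the product distribution that it defines. The utility vector of player $i$ is $\nu_i(x)=(U_i(a,x_{-i}))_{a\in[d]}$. The \emph{influence graph} has an edge $j\to i$, for $j\ne i$, if $U_i$ depends on the action of $j$.

\paragraph{Uncoupled Learning.}
In round $t\in[T]$, player $i$ chooses $x_i^{(t)}\in\Delta^d$ and then observes $\nu_i(x^{(t)})$ exactly. The dynamics are \emph{uncoupled} if $x_i^{(t)}$ is a Borel function of $i,n,d,T$, of the player's own earlier observations, and of a random seed that is independent of the game. The seed may be shared. We do not require any guarantee against adversaries.

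\paragraph{Coarse Correlated Equilibrium.}
Weights $w\in\Delta^T$ define the \emph{weighted play} $\sum_tw_tx^{(t)}$, a mixture of product distributions. Its error is the largest weighted regret,
\[
\Gap(w)=\max_{i\in[n]}\max_{a\in[d]}\sum_{t=1}^Tw_t\bigl(U_i(a,x_{-i}^{(t)})-U_i(x^{(t)})\bigr).
\]
The weighted play is an $\epsilon$-CCE if $\Gap(w)\le\epsilon$. It is an \emph{$\epsilon$-correlated equilibrium} if no player gains more than $\epsilon$ by applying a map $[d]\to[d]$ to its action. This is a stronger requirement, so our lower bounds cover it too.

Weights are \emph{fixed} if they do not depend on the game or on the play. They are \emph{$K$-concentrated} if some set of at most $K$ rounds has weight at least $0.99$. All weights are $T$-concentrated.

\section{Cascade Games}\label{sec:cascade}

This section constructs the games behind the following theorem.

\begin{theorem}[Informal; see Theorems~\ref{thm:fixed} and~\ref{thm:hind}]
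In binary-action games with $n\ge C\log^5T$ players, uncoupled dynamics with fixed $K$-concentrated weights have worst-case error $\Omega(\min\{1/\sqrt K,\sqrt{n/\log T}/K\})$. With $n\ge C\log^2T$ players, the best weights in hindsight have worst-case error at least $T^{-C}$.
\end{theorem}

Uniform weights on a window of length $K$ are $K$-concentrated. Discounted weights $w_t\propto\gamma^{T-t}$ are $K$-concentrated for $K=\min\{T,\lceil5/(1-\gamma)\rceil\}$. This gives two special cases.

\begin{corollary}
Let $n\ge C\log^5T$ and fix any uncoupled dynamics. For every window of $K$ rounds in $[T]$, there is a game in which, with probability at least $2/3$, some player has regret at least $c\min\{\sqrt K,\sqrt{n/\log T}\}$ on that window. For every $\gamma\in(0,1)$, there is a game in which, with probability at least $2/3$, the $\gamma$-discounted play at time $T$ has error at least $c(1-\gamma)$.
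\end{corollary}

\subsection{The Fixed-Point Problem}\label{sec:field}

A \emph{field} is a map $F:[0,1]^s\to[-1,1]^s$ in which each $F_j$ is multilinear and does not depend on $y_j$. One may read $F_j(y)$ as the advantage of action $1$ over action $0$ for player $j$ in an $s$-player game. Given $\alpha>0$, call $y$ \emph{unstable} if at least $\alpha s$ indices $j$ satisfy
\begin{equation}\label{eq:unstable}
\bigl(F_j(y)\ge\alpha\text{ and }y_j\le1-\alpha\bigr)\quad\text{or}\quad\bigl(F_j(y)\le-\alpha\text{ and }y_j\ge\alpha\bigr).
\end{equation}

\begin{theorem}[Hardness under exact evaluation]\label{thm:field}
There is an absolute constant $\alpha\in(0,1/2]$ with the following property. For every integer $Q\ge2$ there are $s=O(\log Q)$ and a random field $F$ on $[0,1]^s$ such that, for every algorithm that evaluates $F$ exactly at $Q$ adaptively chosen points, all these points are unstable with probability at least $1-1/Q$.
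\end{theorem}

We fix this $\alpha$ from now on. Next we extend a field to all of $\R^s$, using a truncated form of Robinson's normal map~\cite{R92}. For $\omega\in\R$, let $y(\omega)$ be the projection of $\frac12+\omega$ onto $[\frac\alpha2,1-\frac\alpha2]$. Let $\psi(\omega)$ be the projection of $\frac12+\omega-y(\omega)$ onto $[-1,1]$. Both functions are $1$-Lipschitz. For $\omega\in\R^s$, apply $y$ coordinatewise and set
\begin{equation}\label{eq:g}
g_j(\omega)=\tfrac12\bigl(F_j(y(\omega))-\psi(\omega_j)\bigr)\in[-1,1].
\end{equation}
The function $g_j$ is $\frac12$-Lipschitz in $\omega_j$. If $|\omega_j|\ge\frac32$, then $\psi(\omega_j)$ is the sign of $\omega_j$, and so $\omega_jg_j(\omega)\le0$. Hence
\begin{equation}\label{eq:inward}
\omega_jg_j(\omega)\le\tfrac32\qquad\text{for all }\omega\in\R^s.
\end{equation}

\subsection{The Construction and Its Properties}\label{sec:layers}

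A cascade game has layers $\ell=0,\dots,L-1$. Its parameters are integer \emph{widths} $B_0\le\dots\le B_L$, \emph{tolerances} $\zeta_\ell\in(0,\zeta^*]$, and an integer $Q\ge TB_L$. Here $\zeta^*=\min\{\alpha/4,C_0^{-1/2}\}$, where $C_0$ is the constant of Lemma~\ref{lem:signs}.

\paragraph{Players.}
Layer $\ell$ has its own field $F^\ell$, drawn as in Theorem~\ref{thm:field}, with extension $g^\ell$. We drop the index $\ell$ when only one layer is involved. Let $r=\lceil B/\zeta^2\rceil$. The players of the layer are the pairs $(j,k)\in[s]\times[r]$, with actions $z_{jk}\in\{\pm1\}$. By Lemma~\ref{lem:signs}, we can fix signs $\xi\in\{\pm1\}^{r\times B}$ with
\begin{equation}\label{eq:signs}
\frac1r\sum_{k=1}^r\Bigl|\sum_{b=1}^B\xi_{kb}H(b)\Bigr|\ge\frac12\|H\|_2\qquad\text{for all }H\in\R^B.
\end{equation}
The actions of the layer determine a point $\omega^b\in\R^s$ for each \emph{cell} $b\in[B]$:
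\[
\omega_j^b=\frac{\sqrt B}{r}\sum_{k=1}^r\xi_{kb}z_{jk}.
\]

\paragraph{States.}
A pure action profile determines states $S_\ell\in[B_\ell]\cup\{\bot\}$ for $\ell=0,\dots,L$. We set $S_0=1$. If $S_\ell=\bot$, then $S_{\ell+1}=\bot$. If $S_\ell=b$, then
\[
S_{\ell+1}=\pi_\ell\bigl(b,g^\ell(\omega^b)\bigr).
\]
The \emph{transitions} $\pi_\ell$ are random maps, specified in Section~\ref{sec:design}. All fields and transitions are mutually independent. They are drawn once, as part of the game. Note that $S_\ell$ depends only on the actions in layers before $\ell$.

\paragraph{Utilities.}
Player $(j,k)$ of layer $\ell$ receives $0$ if $S_\ell=\bot$, and
\[
\xi_{kb}\,z_{jk}\,g_j^\ell(\omega^b)\qquad\text{if }S_\ell=b.
\]
This is an ordinary normal-form game with $s\sum_\ell r_\ell$ players. To reach $n$ players, we add players who have utility zero and influence nobody.

\paragraph{Properties.}
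Fix deterministic uncoupled dynamics. For layer $\ell$, cell $b$ and round $t$, define
\[
P_\ell^{(t)}(b)=\Pr[S_\ell=b],\qquad\bar y^{(t)}(b)=\E\,y(\omega^b),\qquad\bar g^{(t)}(b)=\E\,g(\omega^b),
\]
where the game is fixed and the actions are drawn from $x^{(t)}$. Call the layer \emph{unsolved} if every $\bar y^{(t)}(b)$ is unstable for $F^\ell$. Let $\cF_\ell$ be the $\sigma$-algebra generated by $F^0,\dots,F^\ell$ and $\pi_0,\dots,\pi_{\ell-1}$. The next lemma is the only place where we use that the dynamics are uncoupled.

\begin{lemma}[One-way influence]\label{lem:causal}
The strategies of layers $0,\dots,\ell$ in all rounds are $\cF_\ell$-measurable, and hence independent of $\pi_\ell$. With probability at least $1-L/Q$, every layer is unsolved.
\end{lemma}

Given weights $w$, let $\Gamma_\ell\le\Gap(w)$ be the largest weighted regret in layer $\ell$, and put
\[
m_\ell(b)=\sum_tw_tP_\ell^{(t)}(b),\qquad W_\ell=\sum_bm_\ell(b),\qquad H_j(b)=\sum_tw_tP_\ell^{(t)}(b)\,\bar g_j^{(t)}(b).
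\]
We call $m_\ell(b)$ the \emph{mass} of cell $b$.

\begin{lemma}[Properties of a layer]\label{lem:layer}
The following hold in every layer of every cascade game, for all weights, all rounds $t$, all cells $b$ and all $j\in[s]$.
\begin{enumerate}
\item[(a)] $\|H_j\|_2\le2\Gamma_\ell+5W_\ell/\sqrt B$.
\item[(b)] Under $x^{(t)}$, the variance of $g_j(\omega^b)$ is at most $2\zeta^2/\alpha$.
\item[(c)] If $\bar y^{(t)}(b)$ is unstable, then at least $\alpha s$ coordinates of $\bar g^{(t)}(b)$ have absolute value at least $\alpha/4$.
\end{enumerate}
\end{lemma}

Thus $g$ is large in each round, while low regret requires it to be small on average. The proofs are in Sections~\ref{sec:pf-field} and~\ref{sec:pf-layer}.

\section{Passing the Barrier via Signalling}\label{sec:upper}

Before the analysis, we show that the lower bounds need both one-way influence and a limit on $T$. The protocol in this section serves only that purpose. It sends messages through payoffs and solves small games by brute force, and we do not propose it as a learning rule.

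\begin{theorem}\label{thm:upper}
Let $\epsilon\in(0,1/2]$. There is $R=O(nd^2\log(d/\epsilon))$ such that, in each case below, some uncoupled dynamics with fixed weights produce an $\epsilon$-correlated equilibrium with probability one:
\begin{enumerate}
\item[(a)] for all games, with $T=O\bigl(n^4d\exp(2\sqrt{n\log d\log R})\bigr)$;
\item[(b)] for games with a strongly connected influence graph, with $T=O(n^4dR)$.
\end{enumerate}
\end{theorem}

We begin with the planner, for whom a \emph{query} at $x$ returns all the vectors $\nu_i(x)$. The following is the method of Papadimitriou and Roughgarden~\cite{PR08}, which rests on an identity of Hart and Schmeidler~\cite{HS89}. We add a rounding step that makes the weights fixed.

\begin{proposition}\label{prop:planner}
There are an integer $2\le R=O(nd^2\log(d/\epsilon))$ and weights $v\in\Delta^R$ with the following property. In every game with at most $n$ players, a deterministic algorithm with $R$ queries finds $R$ profiles whose $v$-mixture is an $\epsilon$-correlated equilibrium.
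\end{proposition}
\begin{proof}
Let $\delta=\epsilon/(6d)$. Define $\Phi(x)\in[-2,2]^N$, where $N\le nd^2$, by $\Phi(x)[i,a,b]=x_i[a](\nu_i(x)[b]-\nu_i(x)[a])$ for $a\ne b$. Given $y\in\Delta^N$, let $x_i(y)$ be a stationary distribution of the Markov chain with transition rates $y[i,a,b]$. Then $\langle y,\Phi(x(y))\rangle=0$.

Start with the body $\Delta^N$. Query $x(y)$ at its centroid $y$, keep the part on which $\langle\cdot,\Phi(x(y))\rangle\ge0$, and repeat. If some $\Phi(x(y))$ is zero, that profile is an equilibrium and we are done. Otherwise, by Gr\"unbaum's theorem, each step multiplies the volume by at most $1-1/e$. Suppose that some $y^*\in\Delta^N$ has inner product above $\delta$ with all the vectors $\Phi$ found. Then the body still contains $(1-\frac\delta4)y^*+\frac\delta4\Delta^N$, which is impossible after $O(N\log(1/\delta))$ steps. By the minimax theorem, some mixture of the queried profiles then has expected $\Phi$ at most $\delta$ in each coordinate. By Carath\'eodory's theorem, $M=nd^2+1$ profiles suffice.

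At step $j=1,\dots,R$, output the profile with the most remaining mass, and remove mass $\frac1M(1-\frac1M)^{j-1}$ from it. This is possible because the total remaining mass is $(1-\frac1M)^{j-1}$. For $R\ge M\log(1/\delta)$, at most $\delta$ remains at the end. Let $v$ be the vector of removed masses, normalized. The $v$-mixture has expected $\Phi$ at most $3\delta/(1-\delta)\le6\delta$ in each coordinate, so no deviation gains more than $6d\delta=\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
\emph{Messages.} Each player $j$ draws $p_j,p_j'$ uniformly from $\Delta^d$. In $n+1$ rounds, the players play $p$ and each of the profiles $(p_j',p_{-j})$. The difference $\nu_i(p_j',p_{-j})-\nu_i(p)$ is a polynomial in these strategies, and it vanishes identically only if $j\to i$ is not an edge. So, with probability one, each player learns its in-neighbors.

If $j$ now plays $(1-\tau)p_j+\tau p_j'$ while the others play $p$, each out-neighbor of $j$ recovers $\tau$ by linearity. Let $\tau=0$ mean silence, and encode numbers in $[1/2,1]$. In $n$ sweeps through the players, that is, in $n^2$ rounds, a number can be relayed from one player to all its descendants. In $O(n^4)$ rounds, each player therefore learns the in-neighbors of all its ancestors. A strongly connected component whose other ancestors hold their strategies fixed faces a fixed game. It can query that game in $O(n^3d)$ rounds, by playing a profile once and relaying the feedback.

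\emph{Schedule.} Fix integers $m,k\ge0$. Call a component \emph{large} if it has more than $m$ players, and \emph{small} otherwise. Its \emph{depth} is the largest number of components on a path that ends in it. Its \emph{level} is the largest number of large components on such a path. Each player knows its component, depth and level. Suppose that all levels are at most $k$.

The players execute $\mathrm{Run}(0)$, defined as follows. When $\mathrm{Run}(\ell)$ is called, all components of level below $\ell$ and all large components of level $\ell$ have committed to strategies. They play these whenever another component makes a query.
\begin{enumerate}
\item For $h=1,\dots,n$, each small component of level $\ell$ and depth $h$ learns its game with $d^m$ queries, and commits to the lexicographically first Nash equilibrium.
\item If $\ell=k$, all players play their commitments for one \emph{counted} round.
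\item If $\ell<k$, each large component of level $\ell+1$ runs Proposition~\ref{prop:planner}. Then, for $j=1,\dots,R$, these components commit to their $j$th profiles and $\mathrm{Run}(\ell+1)$ is called.
\end{enumerate}
Each step is allotted its rounds whether or not any component uses them, so the schedule does not depend on the game. By the definitions of level and depth, a component makes queries only after all its other ancestors have committed.

\emph{Error.} The counted rounds are indexed by $(j_1,\dots,j_k)\in[R]^k$. Give them weights $v_{j_1}\cdots v_{j_k}$, and give all other rounds weight zero. A player in a small component best responds in every counted round. For a large component of level $\ell$, the strategies of its ancestors depend only on $j_1,\dots,j_{\ell-1}$, and its own depend only on $j_1,\dots,j_\ell$. For each $j_1,\dots,j_{\ell-1}$, averaging over $j_\ell$ leaves every deviation a gain of at most $\epsilon$. Hence the weighted play is an $\epsilon$-correlated equilibrium.

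There are $R^\ell$ calls to $\mathrm{Run}(\ell)$, so $T=O(n^4d^{m+1}R^k)$. For (a), take $m=\lfloor\sqrt{n\log R/\log d}\rfloor$ and $k=\lfloor n/(m+1)\rfloor$. For (b), take $m=0$ and $k=1$.
\end{proof}

\section{Analysis of Cascade Games}\label{sec:analysis}

We now state the lower bounds in full. Throughout, $T\ge2$ and all games have two actions per player.

\begin{theorem}[Fixed weights]\label{thm:fixed}
Let $1\le K\le T$ and $n\ge C\log^5T$. There is a distribution over $n$-player games such that, for all uncoupled dynamics and all fixed $K$-concentrated weights $w$,
\[
\Pr\biggl[\Gap(w)\ge c\min\Bigl\{\frac1{\sqrt K},\frac{\sqrt{n/\log T}}{K}\Bigr\}\biggr]\ge\frac23.
\]
\end{theorem}

With a small loss in the exponent, the barrier extends almost to the horizon of Theorem~\ref{thm:upper}.

\begin{theorem}[Longer horizons]\label{thm:long}
For every $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$ such that the following holds for $n\ge C_\delta\log^2T$. No uncoupled dynamics and fixed weights $w$ guarantee $\Gap(w)\le c_\delta T^{-1-\delta}$ with probability one in every $n$-player game.
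\end{theorem}

\begin{theorem}[Weights chosen in hindsight]\label{thm:hind}
Let $n\ge C\log^2T$. There is a distribution over $n$-player games such that, for all uncoupled dynamics,
\[
\Pr\Bigl[\min_{w\in\Delta^T}\Gap(w)\ge T^{-C}\Bigr]\ge1-\frac1T.
\]
\end{theorem}

Theorem~\ref{thm:hind}, Theorem~\ref{thm:upper}(a) and Proposition~\ref{prop:planner} together give the separation announced in the abstract.

\begin{corollary}
For the weighted play to be a $2^{-n}$-CCE with probability at least $2/3$ in every $n$-player binary-action game, uncoupled dynamics need $2^{\Omega(\sqrt n)}$ rounds, and $2^{O(\sqrt{n\log n})}$ rounds suffice. A planner needs only $O(n^2)$ queries.
\end{corollary}

\subsection{Design of the Transitions}\label{sec:design}

\paragraph{Hashing transitions.}
These are used for fixed weights, and have a parameter $\lambda\in(0,1]$. Draw $j\in[s]$ and $\theta\in[-1,1]$ uniformly. For each $(b,o)\in[B_\ell]\times\{0,1\}$, independently, let $\chi(b,o)$ be $\bot$ with probability $1-\lambda$, and uniform in $[B_{\ell+1}]$ otherwise. Set
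\[
\pi_\ell(b,g)=\chi\bigl(b,\one[g_j>\theta]\bigr).
\]
Each cell is cut into two pieces, and each piece is discarded or sent to a random cell of the next layer.

\paragraph{Filtering transitions.}
These are used for weights chosen in hindsight. Draw $j\in[s]$ and $a\in\{\pm1\}$ uniformly. Set $\pi_\ell(b,g)=1$ if $ag_j\le\alpha/8$, and $\pi_\ell(b,g)=\bot$ otherwise. Only cell $1$ is ever reached.

\subsection{Proof Sketch}

\paragraph{Fixed Weights.}
We track $V_\ell=\sum_bm_\ell(b)^2$. If a layer has low regret, then by Lemma~\ref{lem:layer}(a,c) the value of $g$ varies among the rounds that share a cell. The layer cannot anticipate the random cut, so the cut lowers $V_\ell$ by a constant factor. We discard mass more slowly than this. If $q=\lambda^L$ is the surviving mass, $B$ the final width and $\eta$ the error, we obtain $V_L\lesssim q^2/B+\eta^2$.

On the other hand, Lemma~\ref{lem:layer}(b) says that a single round is rarely cut. About $Kq$ of the $K$ heavy rounds survive, and they carry mass about $q$. This forces $V_L\gtrsim q/K$. Taking $q$ to be a small multiple of $B/K$ gives $\eta\gtrsim\sqrt B/K$.

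\paragraph{Weights Chosen in Hindsight.}
An observer could put all the weight on rounds that hashing discards. Filtering prevents this. It discards only rounds with $ag_j>\alpha/8$, and weights with low regret must balance these against the others. So all such weights keep a constant fraction of their mass at each layer. Yet every round is likely to be discarded within $O(\log T)$ layers.

\subsection{Detailed Analysis}

Our distributions over games do not depend on the dynamics. We may therefore condition on the seed and assume that the dynamics are deterministic.

\subsubsection{Auxiliary Lemmas}

A mixed profile is an \emph{$\epsilon$-weak equilibrium} if all but an $\epsilon$ fraction of the players gain at most $\epsilon$ by deviating. In a \emph{broadcast protocol}, each player knows its own payoff table, all messages are public, and the output is determined by the messages and the public coins.

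\begin{theorem}[Theorem 2.2 of \cite{BR17}]\label{thm:br}
There is $\epsilon_0\in(0,1)$ such that the following holds for all large $s$. Every randomized broadcast protocol that finds an $\epsilon_0$-weak equilibrium with probability at least $2/3$, in every $s$-player binary-action game with payoffs in $[0,1]$, uses at least $2^{\epsilon_0s}$ bits.
\end{theorem}

The theorem is proved in~\cite{BR17} for two parties who divide the payoff tables between them. Two such parties can simulate any broadcast protocol. The next two lemmas are standard.

\begin{lemma}\label{lem:signs}
There is $C_0\ge1$ such that signs satisfying~\eqref{eq:signs} exist whenever $r\ge C_0B$.
\end{lemma}
\begin{proof}
Draw the signs at random, and let $N(H)$ be the left side of~\eqref{eq:signs}. For a unit vector $H$, it is an average of $r$ independent subgaussian variables, whose mean lies in $[1/\sqrt2,1]$ by Khintchine's inequality. So $N(H)\in[0.65,1.05]$ except with probability $2e^{-cr}$. For large $C_0$, this holds with positive probability on a whole $\frac1{20}$-net of the sphere, of size at most $41^B$. Since $N$ is a seminorm, its maximum on the sphere is then at most $1.05/0.95<1.2$, and its minimum is at least $0.65-1.2/20>\frac12$.
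\end{proof}

\begin{lemma}\label{lem:var}
Let $f:[0,1]^s\to[-1,1]$ be multilinear and let $\rho\le1$. If $Y_1,\dots,Y_s\in[0,1]$ are independent, with means $p_i$ and variances at most $\rho p_i(1-p_i)$, then $\E f(Y)=f(p)$ and $\Var f(Y)\le\rho$.
\end{lemma}
\begin{proof}
Write $f(y)=\sum_{I\subseteq[s]}f_I\prod_{i\in I}(y_i-p_i)$. The terms are orthogonal, so $\E f(Y)=f_\emptyset=f(p)$ and
\[
\Var f(Y)=\sum_{I\ne\emptyset}f_I^2\prod_{i\in I}\Var Y_i\le\rho\sum_{I\ne\emptyset}f_I^2\prod_{i\in I}p_i(1-p_i).
\]
The last sum is the variance of $f$ under independent Bernoulli$(p_i)$ inputs, which is at most $1$.
\end{proof}

\subsubsection{Proofs for the Fixed-Point Problem (Section~\ref{sec:field})}\label{sec:pf-field}

\begin{proof}[Proof of Theorem~\ref{thm:field}]
Let $\epsilon_1=\epsilon_0/2$, $\gamma=\epsilon_0/3$, $\alpha=\epsilon_1/4$, and $s=\lceil C\log Q\rceil$ for a large $C$.

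\emph{A hard distribution.} Consider the finitely many $s$-player games whose payoffs are multiples of $\epsilon_0/4$ in $[0,1]$. We claim that there is a random such game $h$ on which every deterministic protocol with at most $2^{\gamma s}$ bits finds an $\epsilon_1$-weak equilibrium with probability at most $2^{-\gamma s}$.

Otherwise, by the minimax theorem, some public-coin protocol of this length succeeds with probability at least $2^{-\gamma s}$ on each such game. Repeat it $\lceil2^{\gamma s+1}\rceil$ times, and check each output with one bit per player. This succeeds with probability above $2/3$ and uses $O(2^{2\gamma s})$ bits. Rounding the payoffs of an arbitrary game down to multiples of $\epsilon_0/4$ changes the gain of each deviation by at most $\epsilon_0/4$. We would therefore contradict Theorem~\ref{thm:br}.

\emph{The field.} Let $D_j=h_j(1,\cdot)-h_j(0,\cdot)$, a table indexed by $\{0,1\}^{[s]\setminus\{j\}}$. Let $\tilde F_j=\frac12(D_j+\sigma N_j)$, where $\sigma=\epsilon_1/(4\sqrt s)$ and the tables $N_j$ have independent standard Gaussian entries. Extend all tables multilinearly. Except with probability $s2^se^{-2s}\le2^{-s}$, every entry of every $\sigma N_j$ has absolute value at most $\epsilon_1/2$. On this event set $F=\tilde F$, and otherwise set $F=0$.

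If $y$ is not an $\epsilon_1$-weak equilibrium of $h$, then more than $\epsilon_1s$ indices $j$ have
\[
\max\{(1-y_j)D_j(y),\,-y_jD_j(y)\}>\epsilon_1.
\]
On the event above, each of these indices satisfies~\eqref{eq:unstable}, so $y$ is unstable. It remains to bound the probability that the algorithm, run on $\tilde F$, evaluates an $\epsilon_1$-weak equilibrium of $h$.

\emph{Simulation.} An evaluation reveals one linear functional of each table $D_j+\sigma N_j$. Orthogonalize this functional against the earlier ones for the same $j$. If nothing remains, the answer is already determined. Otherwise, the answer is equivalent to $\langle f,D_j\rangle+\sigma\langle f,N_j\rangle$, where $f$ is a unit vector orthogonal to the earlier functionals. Given $h$ and all earlier answers, $\langle f,N_j\rangle$ is a standard Gaussian.

The players of $h$ simulate this answer as follows. Player $j$ broadcasts $\langle f,D_j\rangle$, rounded to a multiple of $\sigma2^{-s}$. This takes $O(s)$ bits, because $|\langle f,D_j\rangle|\le2^{s/2}$. Everyone then adds $\sigma$ times a fresh public Gaussian. Given $h$ and the past, the simulated and true answers are within total variation distance $2^{-s}$. So the two complete runs are within distance $sQ2^{-s}$.

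The players also check each evaluated point with one bit each, and output the first $\epsilon_1$-weak equilibrium. This protocol uses $O(Qs^2)\le2^{\gamma s}$ bits, so it succeeds with probability at most $2^{-\gamma s}$. Altogether, some evaluated point fails to be unstable with probability at most $2^{-\gamma s}+(sQ+1)2^{-s}\le1/Q$.
\end{proof}

\subsubsection{Proofs for the Layers (Section~\ref{sec:layers})}\label{sec:pf-layer}

\begin{proof}[Proof of Lemma~\ref{lem:causal}]
The utility functions in layers $0,\dots,\ell$ are $\cF_\ell$-measurable and involve only the actions of these layers. The first claim follows by induction on $t$.

Now condition on $F^0,\dots,F^{\ell-1}$ and $\pi_0,\dots,\pi_{\ell-1}$. This fixes every $P_\ell^{(t)}(b)$ and does not change the law of $F^\ell$. Under $x^{(t)}$, the coordinates of $\omega^b$ are independent of each other and of $S_\ell$. Since $F_j^\ell$ is multilinear and ignores coordinate $j$, the expected utility of action $a$ for player $(j,k)$ is
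\[
\frac a2\sum_bP_\ell^{(t)}(b)\,\xi_{kb}\Bigl(F_j^\ell\bigl(\bar y^{(t)}(b)\bigr)-\E\bigl[\psi(\omega_j^b)\bigr]\Bigr),
\]
where $z_{jk}$ is set to $a$ in the last expectation. So the play of the layer can be simulated by an algorithm that evaluates $F^\ell$ at the $TB_\ell\le Q$ points $\bar y^{(t)}(b)$. Apply Theorem~\ref{thm:field} and a union bound over $\ell$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:layer}]
(a) If player $(j,k)$ switches to a constant action $a$, then $S_\ell$ is unchanged and $\omega^b$ moves only in coordinate $j$, by at most $2\sqrt B/r$. So $g_j(\omega^b)$ moves by at most $\sqrt B/r\le1/\sqrt B$. The better of the two constant actions therefore has weighted utility at least
\[
\Bigl|\sum_b\xi_{kb}H_j(b)\Bigr|-\frac{W_\ell}{\sqrt B}.
\]
When $S_\ell=b$, the average over $k$ of the actual utilities is $\omega_j^bg_j(\omega^b)/\sqrt B$, which is at most $3/(2\sqrt B)$ by~\eqref{eq:inward}. Averaging the regrets over $k$ and using~\eqref{eq:signs} gives $\Gamma_\ell\ge\frac12\|H_j\|_2-\frac52W_\ell/\sqrt B$.

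(b) Each $\omega_i^b$ has variance at most $B/r\le\zeta^2$, and so do $y(\omega_i^b)$ and $\psi(\omega_i^b)$. The mean $\bar y_i$ of $y(\omega_i^b)$ lies in $[\frac\alpha2,1-\frac\alpha2]$, so $\bar y_i(1-\bar y_i)\ge\alpha/4$. By Lemma~\ref{lem:var}, $F_j(y(\omega^b))$ has mean $F_j(\bar y)$ and variance at most $4\zeta^2/\alpha$. It is independent of $\psi(\omega_j^b)$. Hence $\Var g_j(\omega^b)\le\frac14(4\zeta^2/\alpha+\zeta^2)\le2\zeta^2/\alpha$.

(c) Suppose that $F_j(\bar y)\ge\alpha$ and $\bar y_j\le1-\alpha$. The other case of~\eqref{eq:unstable} is symmetric. Let $\bar\omega=\E\omega_j^b$, so that $\E|\omega_j^b-\bar\omega|\le\zeta\le\alpha/4$. Then $y(\bar\omega)\le\bar y_j+\zeta<1-\frac\alpha2$, which implies $\psi(\bar\omega)\le0$. So $\E\psi(\omega_j^b)\le\zeta$, and $\bar g_j\ge\frac12(\alpha-\zeta)\ge\alpha/4$.
\end{proof}

\subsubsection{Moment Bounds for Hashing Transitions}

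Let $\beta=\alpha^2/16$. Fix weights $w$, a threshold $\eta>0$ and a parameter $\lambda\in[1-\beta/2,1]$, and let $q=\lambda^L$. Define
\[
V_\ell=\sum_bm_\ell(b)^2,\qquad\kappa_\ell^{(t)}=\sum_bP_\ell^{(t)}(b)^2.
\]
Dropping the cross terms in $m_L(b)^2$ gives
\begin{equation}\label{eq:diag}
V_L\ge\sum_tw_t^2\kappa_L^{(t)}.
\end{equation}

\begin{lemma}[Rounds are rarely cut]\label{lem:sharp}
We have $\E W_L=q$. For every round $t$,
\[
q\prod_{\ell<L}\bigl(1-\zeta_\ell/\sqrt\alpha\bigr)\le\E\kappa_L^{(t)}\le q.
\]
\end{lemma}
\begin{proof}
Condition on $\cF_\ell$. By Lemma~\ref{lem:causal}, this fixes the play of layers $0,\dots,\ell$ and does not change the law of $\pi_\ell$. Each piece of a cell survives with probability $\lambda$. By induction, $\E\sum_bP_L^{(t)}(b)=q$, which gives $\E W_L=q$ and the upper bound.

Let $p(b,o)$ be the probability under $x^{(t)}$ that $\one[g_j(\omega^b)>\theta]=o$. Then
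\[
\kappa_{\ell+1}^{(t)}\ge\sum_{(b,o):\,\chi(b,o)\ne\bot}P_\ell^{(t)}(b)^2\,p(b,o)^2.
\]
Let $X,X'$ be independent copies of $g_j(\omega^b)$. The average over $\theta$ of $p(b,0)^2+p(b,1)^2$ is $1-\frac12\E|X-X'|$. By Lemma~\ref{lem:layer}(b), this is at least $1-\zeta_\ell/\sqrt\alpha$. So $\E[\kappa_{\ell+1}^{(t)}\mid\cF_\ell]\ge\lambda(1-\zeta_\ell/\sqrt\alpha)\kappa_\ell^{(t)}$, and $\kappa_0^{(t)}=1$.
\end{proof}

Let $\cG_\ell\in\cF_\ell$ be the event that each layer $k\le\ell$ is unsolved and has $\Gamma_k\le\eta$. Let $\cG_{-1}$ be the sure event, and write $\cG=\cG_{L-1}$. Define
\[
M_\ell=1+\sum_{k<\ell}\one_{\cG_k}\Bigl(\frac{W_{k+1}}{\lambda^{k+1}}-\frac{W_k}{\lambda^k}\Bigr),\qquad u_\ell=\Var M_\ell,\qquad v_\ell=\frac{\E[V_\ell\one_{\cG_{\ell-1}}]}{\lambda^{2\ell}}.
\]
The sequence $M_\ell$ is a martingale with mean $1$, and $M_\ell=W_\ell/\lambda^\ell$ on $\cG_{\ell-1}$. Also $u_0=0$ and $v_0=1$.

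\begin{lemma}[Low regret spreads the mass]\label{lem:moments}
For $0\le\ell<L$,
\begin{align}
u_{\ell+1}&\le u_\ell+2(1-\lambda)v_\ell,\label{eq:u}\\
v_{\ell+1}&\le\Bigl(1-\frac\beta2\Bigr)v_\ell+\frac9\beta\Bigl(\frac{\eta^2}{q^2}+\frac{1+u_\ell}{B_\ell}\Bigr).\label{eq:v}
\end{align}
\end{lemma}
\begin{proof}
Condition on $\cF_\ell$. The cut $(j,\theta)$ divides $m_\ell(b)$ into masses $m(b,0)$ and $m(b,1)$. Let $V'=\sum_{b,o}m(b,o)^2\le V_\ell$.

\emph{The cut.} Suppose that $\cG_\ell$ holds. For a cell of positive mass, draw a round $t$ with probability $w_tP_\ell^{(t)}(b)/m_\ell(b)$, draw actions from $x^{(t)}$, and let $X=g_j(\omega^b)$. Let $X'$ be an independent copy, and note that $\E X=H_j(b)/m_\ell(b)$. By Jensen's inequality,
\[
\E_\theta\bigl[2m(b,0)m(b,1)\bigr]=\frac{m_\ell(b)^2}2\,\E|X-X'|\ge\frac{m_\ell(b)^2}2\,\E_t\bigl|\bar g_j^{(t)}(b)\bigr|-\frac{m_\ell(b)}2|H_j(b)|.
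\]
By Lemma~\ref{lem:layer}(c), the average of $|\bar g_j^{(t)}(b)|$ over $j$ is at least $\alpha^2/4$. Sum over $b$, and apply Cauchy--Schwarz and Lemma~\ref{lem:layer}(a):
\[
\E_{j,\theta}[V_\ell-V']\ge2\beta V_\ell-\sqrt{V_\ell}\,A,\qquad\text{where }A=\eta+\frac{5W_\ell}{2\sqrt{B_\ell}}.
\]
We have $\sqrt{V_\ell}\,A\le\beta V_\ell+A^2/(4\beta)$ and $A^2\le16(\eta^2+W_\ell^2/B_\ell)$. So, on $\cG_\ell$,
\begin{equation}\label{eq:cut}
\E_{j,\theta}V'\le(1-\beta)V_\ell+\frac4\beta\Bigl(\eta^2+\frac{W_\ell^2}{B_\ell}\Bigr).
\end{equation}

\emph{The hash.} Condition also on $(j,\theta)$. The pieces survive independently, and two distinct pieces reach the same cell with probability $\lambda^2/B_{\ell+1}\le\lambda^2/B_\ell$. Therefore
\[
\E_\chi W_{\ell+1}=\lambda W_\ell,\qquad\Var_\chi W_{\ell+1}=\lambda(1-\lambda)V',\qquad\E_\chi V_{\ell+1}\le\lambda V'+\frac{\lambda^2W_\ell^2}{B_\ell}.
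\]
The first two identities give $u_{\ell+1}-u_\ell\le\frac{1-\lambda}\lambda v_\ell$, and so~\eqref{eq:u}. For~\eqref{eq:v}, combine the third with~\eqref{eq:cut}. Since $\lambda^{-2\ell}\E[W_\ell^2\one_{\cG_\ell}]\le\E M_\ell^2=1+u_\ell$ and $\lambda^\ell\ge q$, we get
\[
v_{\ell+1}\le\frac{1-\beta}\lambda v_\ell+\frac4{\beta\lambda}\Bigl(\frac{\eta^2}{q^2}+\frac{1+u_\ell}{B_\ell}\Bigr)+\frac{1+u_\ell}{B_\ell}.
\]
Finally, $(1-\beta)/\lambda\le1-\beta/2$ and $\lambda\ge1/2$.
\end{proof}

\subsubsection{Proofs for Main Results}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
\emph{Parameters.} Let $\delta\in(0,1)$ be a small absolute constant, chosen below. Let $L=\lceil11200\beta^{-2}\log(T/\delta)\rceil$, and let $B$ be an integer with $L\le B\le L+T/\delta$. Put $\zeta=\min\{\zeta^*,\sqrt\alpha/300\}$. For $i\in[L]$, layer $L-i$ has
\[
B_{L-i}=L+\lceil B/i^6\rceil,\qquad\zeta_{L-i}=\frac{\zeta}{\min\{i^2,L\}}.
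\]
Set $B_L=B_{L-1}$ and $Q=10LTB_L$, so that $s=O(\log T)$. Layer $L-i$ has $O(s(L^3+B/i^2))$ players, and the total is $O((L^4+B)\log T)$. Since $n\ge C\log^5T$, we can choose $B$ so that the total is at most $n$ and $B\ge\min\{T/\delta,\,cn/\log T\}$. Use hashing transitions with
\[
q=\min\{1,\delta B/K\},\qquad\lambda=q^{1/L},\qquad\eta=\sqrt{\delta q/K}=\min\bigl\{\sqrt{\delta/K},\,\delta\sqrt B/K\bigr\}.
\]
This $\eta$ has the order claimed in the theorem. The choice of $L$ gives
\[
1-\lambda\le\frac{\log(1/q)}L\le\frac{\beta^2}{11200},\qquad(1-\beta/2)^L\le\frac\delta T.
\]
By Lemma~\ref{lem:causal}, all layers are unsolved with probability at least $0.9$. It therefore suffices to prove that $\Pr[\cG]\le0.2$, for then $\Gap(w)>\eta$ with probability at least $0.7$.

\emph{The surviving mass is concentrated.} We claim that $u_\ell\le0.01$ for all $\ell\le L$. If $q=1$, this follows from~\eqref{eq:u}. Otherwise $\eta^2/q^2=1/B\le1/L$. Suppose that the claim holds up to $\ell<L$. Summing~\eqref{eq:v} and using $B_k\ge L$ gives
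\[
\sum_{k\le\ell}v_k\le\frac2\beta\Bigl(1+\frac{27}\beta\Bigr)\le\frac{56}{\beta^2}.
\]
So $u_{\ell+1}\le112(1-\lambda)/\beta^2\le0.01$ by~\eqref{eq:u}.

\emph{The cells are light.} Unrolling~\eqref{eq:v} gives
\[
\E[V_L\one_\cG]=q^2v_L\le\frac{\delta q^2}T+\frac9\beta\sum_{i\ge1}\Bigl(1-\frac\beta2\Bigr)^{i-1}\Bigl(\eta^2+\frac{2i^6q^2}B\Bigr)\le C_1\frac{\delta q}K.
\]
Here we used $q/B\le\delta/K$, and $C_1\ge1$ depends only on $\beta$. Choose $\delta<10^{-4}/C_1$.

\emph{Conclusion.} Let $I$ be a set of at most $K$ rounds with weight at least $0.99$, and let $Z=\sum_{t\in I}w_t\kappa_L^{(t)}$. Then $Z\le W_L$. Since $\sum_\ell\zeta_\ell\le3\zeta\le\sqrt\alpha/100$, Lemma~\ref{lem:sharp} gives $\E[W_L-Z]\le(1-0.99^2)q\le q/50$. By the inequalities of Chebyshev and Markov, the four bounds
\[
M_L\ge\frac12,\qquad W_L-Z\le\frac q4,\qquad\sum_{t\in I}\kappa_L^{(t)}\le25Kq,\qquad V_L\one_\cG\le25C_1\frac{\delta q}K
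\]
fail with probabilities at most $0.04$, $0.08$, $0.04$ and $0.04$. Suppose that all four hold together with $\cG$. Then $W_L=qM_L\ge q/2$, so $Z\ge q/4$. By Cauchy--Schwarz and~\eqref{eq:diag},
\[
\frac{q^2}{16}\le Z^2\le V_L\sum_{t\in I}\kappa_L^{(t)}\le625\,C_1\delta q^2<\frac{q^2}{16}.
\]
This is a contradiction. Hence $\Pr[\cG]\le0.2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:long}]
Use hashing transitions with $\lambda=1-\beta/4$. Give all layers the same width $B$ and tolerance $\zeta$, depending only on $\delta$, such that
\[
\frac{1+9/(\beta B)}{1-\zeta/\sqrt\alpha}\le\lambda^{-\delta/(1+\delta)}.
\]
Let $L$ be the least integer with $q=\lambda^L<(4T)^{-1-\delta}$. Let $\eta=q/\sqrt B$ and $Q=TB+\lceil L/q^2\rceil$. The game has $O_\delta(\log^2T)$ players, and $\eta\ge c_\delta T^{-1-\delta}$.

Suppose that $\Gap(w)\le\eta$ with probability one in every game. By Fubini's theorem, we can fix a seed for which this holds in almost every cascade game. Then $\cG$ fails with probability at most $L/Q\le q^2$. Adding~\eqref{eq:u} and~\eqref{eq:v} shows that $u_\ell+v_\ell+2$ grows by a factor of at most $1+9/(\beta B)$ per layer. Since $V_L\le1$,
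\[
\E V_L\le q^2v_L+q^2\le4q^2\bigl(1+9/(\beta B)\bigr)^L.
\]
On the other hand, \eqref{eq:diag}, Lemma~\ref{lem:sharp} and $\sum_tw_t^2\ge1/T$ give $\E V_L\ge q(1-\zeta/\sqrt\alpha)^L/T$. Together these imply $q^{1/(1+\delta)}\ge1/(4T)$, contrary to the choice of $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hind}]
Let $\rho=\alpha/64$. Use filtering transitions. Give all layers the width $B=\lceil(80/\alpha)^2\rceil$ and a constant tolerance $\zeta\le\zeta^*$ with $128\zeta^2/\alpha^3\le(\rho/2)^{4/\alpha}$. Let $L=\lceil(16/\alpha)\log(2T^2)\rceil$ and $Q=2LTB$. The game has $O(\log^2T)$ players. For the transition $(j,a)$ of layer $\ell$, let $p_\ell^{(t)}$ be the probability under $x^{(t)}$ that $ag_j(\omega^1)\le\alpha/8$. Then $P_{\ell+1}^{(t)}(1)=p_\ell^{(t)}P_\ell^{(t)}(1)$.

\emph{Low regret preserves mass.} Since $|g_j|\le1$, we have $a\bar g_j^{(t)}(1)\ge\alpha/8-2p_\ell^{(t)}$. Multiply by $w_tP_\ell^{(t)}(1)$, sum over $t$, and apply Lemma~\ref{lem:layer}(a):
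\[
\frac\alpha8W_\ell-2W_{\ell+1}\le aH_j(1)\le2\Gap(w)+\frac\alpha{16}W_\ell.
\]
So, in every such game, for all $w$ and all $\ell<L$,
\begin{equation}\label{eq:keep}
\Gap(w)\ge2\rho W_\ell-W_{\ell+1}.
\end{equation}

\emph{Every round is discarded.} Say that layer $\ell$ \emph{hits} round $t$ if $a\bar g_j^{(t)}(1)\ge\alpha/4$, or if $\bar y^{(t)}(1)$ is not unstable. By Lemmas~\ref{lem:causal} and~\ref{lem:layer}(c), this has probability at least $\alpha/2$ given $\cF_\ell$. By the Chernoff bound, a given round has fewer than $\alpha L/4$ hits with probability at most $e^{-\alpha L/16}\le1/(2T^2)$. So, with probability at least $1-1/T$, all layers are unsolved and every round has at least $\alpha L/4$ hits. This event does not involve $w$. On it, each hit has $p_\ell^{(t)}\le128\zeta^2/\alpha^3$, by Chebyshev's inequality and Lemma~\ref{lem:layer}(b). Hence $P_L^{(t)}(1)\le(\rho/2)^L$ for every $t$.

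On this event, every $w$ has $W_0=1$ and $W_L<\rho^L$. So there is $\ell<L$ with $W_\ell\ge\rho^\ell$ and $W_{\ell+1}<\rho^{\ell+1}$. By~\eqref{eq:keep}, $\Gap(w)\ge\rho^{\ell+1}\ge\rho^L\ge T^{-C}$.
\end{proof}

\section{Conclusion}

We showed that the $1/T$ rate of constant-regret learning cannot be improved by any fixed averaging scheme in games with polylogarithmically many players. For $2^{\Omega(\sqrt n)}$ rounds, not even weights chosen in hindsight give a superpolynomial rate. The obstacle is the direction in which information travels, and it disappears when the influence graph is strongly connected or a public channel is available.

Three gaps remain. Theorem~\ref{thm:fixed} is a factor $\sqrt{\log T}$ below the upper bound, and we do not know whether a long burn-in can gain this factor. The horizon at which the barrier ends lies between $2^{\Omega(\sqrt n)}$ and $2^{O(\sqrt{n\log n})}$. The exponent in Theorem~\ref{thm:hind} is a large constant, so weights chosen in hindsight might still give a better polynomial rate than fixed weights. It would also be interesting to find a simple no-regret rule that converges exponentially fast in strongly connected games without explicit messages.

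\end{document}
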